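# A Sharp Bound on the Number of Nonlocal Symmetries for the Calogero–Degasperis–Ibragimov–Shabat Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Calogero–Degasperis–Ibragimov–Shabat (CDIS) equation in arbitrary irreducible analytic coverings with finitely many nonlocal variables and find all its nonlocal symmetries. With $N$ nonlocal variables, at most $N(N+1)/2$ symmetries are linearly independent modulo the local ones. This bound is attained for every $N$, and we list the coverings that attain it. The potential of the density $u^2$ defines the only nontrivial covering of this class to which all local symmetries lift. The same results hold for the higher CDIS equations.

## 1 Introduction

Besides their local higher symmetries, integrable evolution equations usually possess many symmetries that involve potentials or pseudopotentials. The theory of coverings [9] gives these a precise meaning. As a rule, however, they are computed in one covering at a time, and their number need not be controlled by the number of nonlocal variables. For the Burgers equation a single potential already yields a family of nonlocal symmetries parametrized by the solutions of the heat equation, see e.g. [7, 9].

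The Calogero–Degasperis–Ibragimov–Shabat (CDIS) equation [4, 5, 8] is linearizable too [14], but behaves differently. Sergyeyev and Sanders [13] proved that the potential $\omega$ of its conserved density $u^2$ adds just one symmetry, $W=e^{-2\omega}u$, to the local ones, and that $W$ is central. They left open the description of the nonlocalities in the symmetries inherited from the linear equation. Later a second nonlocal variable appeared in the recursion operator of Petersson, Euler and Euler [10], and Euler and Euler [7] found a symmetry depending on two successive potentials. For linear evolution equations, the local conservation laws are known to be at most quadratic [11], and the simplest potential ones were studied in [3]. Anco [1] has constructed wide classes of nonlocal symmetries of the heat equation, in particular by inverting its recursion operators. To our knowledge, the symmetries of the CDIS equation have not been classified in any nontrivial covering other than that of [13].

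Here we treat all irreducible analytic coverings of finite rank at once. Theorem 1 describes the symmetries and the nonlocal variables each of them needs, which solves the problem left in [13]. Our main result is Theorem 2: modulo the local symmetries, a covering of rank $N$ carries at most $N(N+1)/2$ independent symmetries, and the extremal coverings can be listed. For analytic functions, the classification of [13] is the special case of the single nonlocal variable $\omega$. Theorem 3 shows that every nonlocal variable reduces to three successive quadratures. Theorem 4 shows that no larger covering than that of [13] admits all local symmetries as genuine vector fields.

## 2 Nonlocal symmetries of the CDIS equation

With $u_j=\partial^ju/\partial x^j$, the CDIS equation and its potential are given by
$$
u_t=F=u_3+3u^2u_2+9uu_1^2+3u^4u_1,\tag{2.1}
$$
$$
\omega_x=u^2,\qquad \omega_t=\sigma=2uu_2+6u^3u_1+u^6-u_1^2.\tag{2.2}
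$$
We write $n$ for the order $3$, because the arguments will use only that $n\ge3$ is odd. Let $D$ and $D_t$ be the total derivatives, and put
$$
\beta(f,g)=\sum_{j=0}^{n-1}(-1)^jD^j(f)\,D^{n-1-j}(g).
$$
This form is symmetric, and $D\beta(f,g)=fD^n(g)+gD^n(f)$. The substitution $v=e^\omega u$, $z=e^{2\omega}/2$ (cf. [14]) turns (2.1), (2.2) into
$$
v_t=v_n,\qquad z_x=v^2,\qquad z_t=\beta(v,v).\tag{2.3}
$$
A function is *local* if it depends only on $x,t$ and the $u_j$. Note that $e^{-\omega}v_j=(D+u^2)^j(u)$ is local.

### Coverings

All functions below are complex meromorphic and depend on finitely many variables. A *covering* $\tau$ of rank $N$ is a system
$$
w_x=X(x,t,w,u,\dots,u_k),\qquad w_t=T(x,t,w,u,\dots,u_k),\qquad w=(w^1,\dots,w^N),
$$
on a connected domain, such that $D$ and $D_t$, extended to $w$ by these formulas, commute. It is *irreducible* if on no open set is there a nonconstant first integral, that is, a function annihilated by $D$ and $D_t$. Coverings are *equivalent* if they differ by a change of the nonlocal variables $w$.

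As in [13], a *symmetry* in $\tau$ is a function $G(x,t,w,u,\dots,u_s)$ such that
$$
D_t(G)=F_*(G),\qquad F_*=\sum_j(\partial F/\partial u_j)D^j.
$$
Such functions are also called shadows. We denote their space by $S_\tau$. A symmetry can be multiplied by any first integral, so irreducibility is needed for counting.

We shrink the domain whenever convenient. This preserves linear independence, so our dimension bounds are global. Statements about the form of a function or a covering are local: every nonempty open set contains a smaller one where they hold.

Any compatible system for finitely many new nonlocal variables can be solved in an irreducible *extension* of an irreducible covering. Indeed, add the new variables. If a nonconstant first integral appears, it must depend on one of them. Set it equal to a constant, eliminate that variable, and repeat. From now on $\tau$ and all its extensions are irreducible.

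Let $\hat\tau$ be the extension obtained in this way from (2.2), and let $\hat N$ be its rank. There are two cases.

* **Case A:** $\omega$ is a function on $\tau$, and $\hat N=N$. Since $u^2$ is not a total derivative of a local function, $\omega$ can be taken as one of the nonlocal variables.
* **Case B:** $\omega$ is a new independent coordinate, and $\hat N=N+1$.

In both cases we may replace the coordinates $u_j$ by $v_j$. Then $\hat\tau$ and its extensions become coverings of $v_t=v_n$.

Let $\mathcal K$ be the field of functions on the current extension, and set
$$
\Sigma=\{\varphi\in\mathcal K: D_t\varphi=D^n\varphi\},\qquad \Sigma_0=\{f\in\Sigma: f=f(x,t)\}.
$$
For $f,g\in\Sigma$ we denote by $\int fg$ a solution $p$ of the compatible system $Dp=fg$, $D_tp=\beta(f,g)$, extending the covering if necessary. It is unique up to a constant.

### Directional derivatives

We use formal series in $D^{-1}$, which form a skew field $\mathcal K((D^{-1}))$, see e.g. [6, 14]. The dagger denotes the formal adjoint, and $\equiv$ denotes equality modulo the ring $\mathcal K[D]$ of differential operators. For $B\in\mathcal K[D]$ we have
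$$
D^{-1}\circ fB\equiv D^{-1}\circ B^\dagger(f).\tag{2.4}
$$

For the moment, let $w$ denote all nonlocal variables of the current extension, with $X,T$ written in terms of the $v_j$. Let $d$ be the differential at fixed $x,t$, and let $\Omega$ be the $\mathcal K$-span of the $dv_j$ and $dw^a$. The operators $D,D_t$ act on forms as derivations commuting with $d$. Define a $\mathcal K$-linear map $\ell:\Omega\to\mathcal K((D^{-1}))$ by
$$
\ell(dv_j)=D^j,\qquad \ell(dw)=(D-X_w)^{-1}\circ\sum_jX_{v_j}D^j,
$$
and write $H'=\ell(dH)$. The series $H'$ does not change under further extensions. For $\alpha\in\Omega$,
$$
\ell(D\alpha)=D\circ\ell(\alpha),\qquad \ell(D_t\alpha)=D_t(\ell(\alpha))+\ell(\alpha)\circ D^n.\tag{2.5}
$$
The first identity holds by construction. The difference of the two sides of the second is $\mathcal K[D]$-linear in $\alpha$ and vanishes on $dv$. As $\Omega/\mathcal K[D]dv$ is finite-dimensional, some nonzero operator sends a given $\alpha$ into $\mathcal K[D]dv$. Hence the difference vanishes on $\alpha$ too.

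We claim that *$\ell$ is injective*. The argument adapts the treatment of autonomous elements in control theory [2]. The kernel $\mathcal T$ of $\ell$ is invariant under $D$ and $D_t$. It is finite-dimensional because it meets $\mathcal K[D]dv$ trivially.

The orders of the nonzero elements of $\ell(\Omega)$ are bounded below, since $\mathcal K[D]$ has finite codimension there. Thus $\Omega/\mathcal T$ has a basis $e_j$, indexed by these orders, with $\ell(e_j)=D^j+\cdots$. We have $De_j=e_{j+1}$ up to terms with smaller indices. Therefore $D$ raises the largest index occurring in any nonzero element of $\Lambda^2(\Omega/\mathcal T)$, and this space has no nonzero finite-dimensional $D$-invariant subspace.

The map $\mathcal T\to\Lambda^2(\Omega/\mathcal T)$ induced by $d$ is $\mathcal K$-linear and commutes with $D$, so it is zero. By the Frobenius theorem, $\mathcal T$ locally has a basis $dc_1,\dots,dc_r$. By invariance, $Dc_i$ and $D_tc_i$ are functions of $x,t,c_1,\dots,c_r$. So $D$ and $D_t$ project to commuting vector fields in $r+2$ variables, which have $r$ independent first integrals. Irreducibility gives $r=0$, as claimed.

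In particular, $H'=0$ implies $H=H(x,t)$, and $DH=0$ implies $H=H(t)$.

We shall also use a standard *descent principle*, cf. [12]. Suppose a field $k$ carries derivations whose common constants are $\mathbb C$, and $E$ is a complex vector space. Then any $k$-subspace of $k\otimes E$ invariant under the derivations is spanned by its intersection with $E$. It suffices to prove this for finite-dimensional $E$. The derivatives of a reduced row echelon basis then have zero pivot entries, and hence vanish.

The operations $L\mapsto D\circ L$ and $L\mapsto D_t(L)+L\circ D^n$ commute and act on the classes of series modulo $\mathcal K[D]$. By (2.4), the classes annihilated by both are exactly those of $D^{-1}\circ\chi$ with $\chi\in\Sigma$. Consider the map
$$
\mathcal K\otimes\Sigma\to\mathcal K((D^{-1}))/\mathcal K[D],\qquad a\otimes\chi\mapsto aD^{-1}\circ\chi.\tag{2.6}
$$
It intertwines $D\otimes1$ and $D_t\otimes1$ with these operations. Descent, applied to its kernel, shows that it is injective.

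Now let $\hat w_x=\hat X$, $\hat w_t=\hat T$ be the equations of $\hat\tau$. Let $\Omega_\tau$ be the $\mathcal K$-span of the $dv_j$ and $d\hat w^a$, and put $M=\ell(\Omega_\tau)/\mathcal K[D]$. This space is invariant under both operations. Since $\ell$ is injective, $\dim M=\hat N$, and $H$ is a function on $\hat\tau$ if and only if the class of $H'$ lies in $M$.

Adjoin an invertible matrix solution of $D\Phi=\hat X_{\hat w}\Phi$, $D_t\Phi=\hat T_{\hat w}\Phi$. This system is compatible, as one sees by differentiating $D_t\hat X=D\hat T$ in $\hat w$. By (2.5), the entries of $\Phi^{-1}\hat w'$ form a basis of $M$ annihilated by both operations. Therefore
$$
U=\{\chi\in\Sigma: D^{-1}\circ\chi\in M\}\quad\text{satisfies}\quad \dim_{\mathbb C}U=\hat N,\qquad M=\mathcal K\otimes U,\tag{2.7}
$$
where we use the embedding (2.6). Set $U_0=U\cap\Sigma_0$ and $m=\dim U_0$. Since $z'=2D^{-1}\circ v$, we have $v\in U$, and so
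$$
m\le\hat N-1.\tag{2.8}
$$

### The form of the symmetries

Let $\mathcal A$ be the Weyl algebra generated by $D$ and $\Gamma=x+ntD^{n-1}$, and let $\mathcal Q$ be its skew field of fractions, realized by formal series. Both are annihilated by the derivation
$$
\nabla L=D_t(L)-[D^n,L].
$$
Both are closed under adjoints, since $\Gamma^\dagger=\Gamma$. Let $k_0$ be the field of functions of $t$. Then $k_0[x][D]=k_0\otimes\mathcal A$, and $\nabla$ acts on this ring as $\partial_t\otimes1$.

If $R=\sum_jr_jD^j$ satisfies $\nabla R=0$, then
$$
nD(r_j)=D_t(r_{j+n-1})-\sum_{i=2}^n\binom niD^i(r_{j+i-1}).
$$
Since $\ker D=k_0$, descending induction gives $r_j\in k_0[x]$ for all $j$. In particular, a differential operator annihilated by $\nabla$ belongs to $\mathcal A$.

Let $\varphi\in\Sigma$ and $R=\varphi'$. Then $\nabla R=0$ by (2.5). The classes of $D^j\circ R$, $j\ge0$, lie in the finite-dimensional space $\ell(\Omega)/\mathcal K[D]$. They are therefore linearly dependent over $\mathcal K$, and hence over the subfield $k_0(x)$ containing their coefficients. So the space of those $A\in k_0\otimes\mathcal A$ for which $A\circ R\equiv0$ is nonzero. It is $\nabla$-invariant, and by descent it contains a nonzero $A\in\mathcal A$. Then $A\circ R\in\mathcal A$, which proves $R\in\mathcal Q$.

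Conversely, take any $R\in\mathcal Q$. Over the functions of $x,t$, the classes of $D^j\circ R$ span a finite-dimensional space. It is invariant under our two operations because $\nabla R=0$. By the Frobenius theorem it locally has a basis annihilated by both. Thus
$$
R=B+\sum_{i=1}^rg_iD^{-1}\circ f_i,\qquad f_i\in\Sigma_0,\tag{2.9}
$$
where the $g_i$ and the coefficients of the differential operator $B$ depend only on $x,t$. Moreover,
$$
0=\nabla R\equiv\sum_i(D_tg_i-D^ng_i)D^{-1}\circ f_i,
$$
so $g_i\in\Sigma_0$. By injectivity of (2.6), the tensor $\Theta(R)=\sum g_i\otimes f_i$ is determined by $R$. We always write it with linearly independent $g_i$ and linearly independent $f_i$. Note that $\Theta(R^\dagger)=-\sum f_i\otimes g_i$.

Put $p_i=\int f_iv$ and $H=B(v)+\sum g_ip_i$, so that $H'=R$. The expression $D_tH-D^nH$ is a linear form in the $v_j$ with coefficients depending on $x,t$. Its directional derivative is $\nabla R=0$, so it vanishes. Hence the elements of $\Sigma$ with $\varphi'=R$ are exactly
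$$
\varphi=B(v)+\sum_{i=1}^rg_ip_i+g,\qquad g\in\Sigma_0.\tag{2.10}
$$

Now let $G$ be a symmetry of the CDIS equation. The system $D\eta=2uG$, $D_t\eta=\sigma_*(G)$ is compatible, as we see by linearizing $2uF=D\sigma$. Adjoin $\eta$. The pair $(G,\eta)$ solves the linearization of (2.1), (2.2). Equivalently, the functions $\varphi=e^\omega(G+u\eta)$ and $2\zeta=e^{2\omega}\eta$ solve the linearization of (2.3). This means that
$$
G=e^{-\omega}\varphi-2ue^{-2\omega}\zeta,\qquad \varphi\in\Sigma,\qquad \zeta=\int v\varphi.\tag{2.11}
$$
Conversely, every such expression is a symmetry. Since $\eta$ is unique up to a constant, $G$ determines $(\varphi,\zeta)$ up to adding a constant multiple of $(v,z)$. For example, $W$ corresponds to $(0,-1/2)$.

It remains to decide when (2.11) is a function on $\hat\tau$. Put $\bar p_i=\int g_iv$ and
$$
\gamma=\varphi+B^\dagger(v)-\sum_if_i\bar p_i.\tag{2.12}
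$$
By (2.10) applied to $R^\dagger$, we have $\gamma\in\Sigma$ and $\gamma'=R+R^\dagger$. Next, $\zeta'=D^{-1}\circ(\varphi+vR)$, and
$$
D^{-1}\circ vg_iD^{-1}=\bar p_iD^{-1}-D^{-1}\circ\bar p_i.
$$
Together with (2.4), this gives
$$
\zeta'\equiv D^{-1}\circ\gamma+\sum_i\bar p_iD^{-1}\circ f_i.\tag{2.13}
$$
As $e^\omega G=\varphi-v\zeta/z$, it follows that
$$
(e^\omega G)'\equiv\sum_i\Big(g_i-\frac{v\bar p_i}{z}\Big)D^{-1}\circ f_i-\frac vzD^{-1}\circ\gamma+\frac{2v\zeta}{z^2}D^{-1}\circ v.\tag{2.14}
$$
The last term lies in $M$.

The other coefficients, $g_i-v\bar p_i/z$ and $v/z$, are linearly independent over $\mathbb C$. Indeed, a relation between them reads $zh/v=\sum c_i\bar p_i+c$, where $h=\sum c_ig_i$. Applying $D$ yields $D(h/v)=0$, and the coefficient of $v_1$ gives $h=0$. Then all $c_i$ and $c$ vanish.

By (2.7), therefore, (2.14) lies in $M$ exactly when $\gamma$ and all $f_i$ lie in $U$. We have proved

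**Theorem 1.** *After an extension, any symmetry of the CDIS equation in an irreducible covering has the form (2.11), where $\varphi$ is given by (2.9), (2.10) for some $R\in\mathcal Q$. Every such expression is a symmetry, and it determines $R$ up to an additive constant. It is a function on $\hat\tau$ if and only if $f_1,\dots,f_r$ and the function (2.12) belong to $U$.*

### The number of symmetries

Let $P$ be a skew-adjoint differential operator with coefficients depending on $x,t$. Then $vP(v)=DQ_P$ for a unique quadratic form $Q_P$ in the $v_j$, and
$$
G_P=e^{-\omega}P(v)-2ue^{-2\omega}Q_P
$$
is local. If $P\in\mathcal A$, then $D_tQ_P-\beta(v,P(v))$ is a quadratic form annihilated by $D$, hence zero. In this case $G_P$ is a local symmetry. Denote the space of these symmetries by $S_{\rm loc}$.

We need one observation about Case B. Suppose $G\in S_\tau$ has $\varphi=A(v)+g$ with $A\in\mathcal A$, $g\in\Sigma_0$. Then (2.11) gives
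$$
\zeta=e^{2\omega}s+e^\omega\frac g{2u},\qquad s=\frac{e^{-\omega}A(v)-G}{2u}.
$$
Here $s$ is a function on $\tau$, while $\omega$ is an independent coordinate. The terms proportional to $e^\omega$ in $D\zeta=v\varphi$ give $D(e^\omega g/(2u))=vg$. The coefficient of $u_1$ in this equation shows that
$$
g=0,\qquad \zeta=e^{2\omega}s.\tag{2.15}
$$
If also $A=0$, then $\zeta$ is constant, so $s=0$ and $G=0$.

Now let $V\subset S_\tau$ be any subspace containing $S_{\rm loc}$ with finite codimension. One extension serves all $G\in V$, since it suffices to adjoin the potentials needed for a basis of a complement of $S_{\rm loc}$. We estimate $\dim V/S_{\rm loc}$ in three steps.

1. By Theorem 1, $R+R^\dagger=\gamma'$ belongs to $U'=\{\chi':\chi\in U\}$. This space has dimension $\hat N-m$ and contains $v'=1$. Thus $G\mapsto R+R^\dagger$ is a well-defined linear map from $V$ to $U'/\mathbb C$, which has dimension $\hat N-m-1$.

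2. On the kernel of this map we fix the free constant in $R$ by requiring $R^\dagger=-R$. The tensor $\Theta(R)$ is then symmetric, and by Theorem 1 it lies in $\Sigma_0\otimes U_0$. So $G\mapsto\Theta(R)$ maps this kernel linearly to $\operatorname{Sym}^2U_0$, which has dimension $m(m+1)/2$.

3. If also $\Theta(R)=0$, then $R$ is a skew-adjoint element of $\mathcal A$. Subtracting $G_R\in S_{\rm loc}$, we reach $R=0$. Then $\varphi=\gamma\in U_0$, and $\varphi$ determines $\zeta$ up to a constant. Such symmetries form a space of dimension at most $m+1$. In Case B they all vanish, by the observation above.

Adding the three contributions and using (2.8), we obtain
$$
\dim V/S_{\rm loc}\le
\begin{cases}
N+\frac12m(m+1),\quad m\le N-1,&\text{in Case A},\\[2pt]
N+\frac12m(m-1),\quad m\le N,&\text{in Case B}.
\end{cases}\tag{2.16}
$$
Since $V$ was arbitrary, $\dim S_\tau/S_{\rm loc}\le N(N+1)/2$. For $N=0$ this shows that $S_{\rm loc}$ consists of all local symmetries, cf. [13].

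Let us show that the bound is attained. Take polynomial solutions $f_1,\dots,f_N$ of $f_t=\partial_x^nf$. Assume either that they are linearly independent, or that $f_1=0$ and the others are linearly independent. For example, one may take $f_a=\Gamma^{a-1}(1)$. Consider the covering
$$
(y_a)_x=f_au-u^2y_a,\qquad (y_a)_t=e^{-\omega}\beta(f_a,v)-\sigma y_a,\qquad a=1,\dots,N.\tag{2.17}
$$
Its coefficients are local, and it says that $p_a=e^\omega y_a$ is a potential $\int f_av$. When $f_1=0$, we may identify $y_1$ with $e^{-\omega}$.

This covering is irreducible. A first integral $c$ cannot depend on any $u_j$, and collecting powers of $u$ in $Dc=0$ gives
$$
c_x=0,\qquad \sum_af_a\,\partial c/\partial y_a=0,\qquad \sum_ay_a\,\partial c/\partial y_a=0.
$$
An analytic solution of $f_t=\partial_x^nf$ is determined by its values at one time, so the nonzero $f_a$ remain linearly independent at each fixed $t$. Hence $c$ does not depend on $y$ and is constant.

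The series $L=f_aD^{-1}\circ f_b+f_bD^{-1}\circ f_a$ is skew-adjoint, and $\nabla L\equiv0$. Thus $\nabla L$ is a skew-adjoint element of $\mathbb C[t]\otimes\mathcal A$. Integrating in $t$, we find a skew-adjoint $P_{ab}\in\mathbb C[t]\otimes\mathcal A$ with $\nabla(P_{ab}+L)=0$. As in the derivation of (2.10),
$$
\varphi=P_{ab}(v)+f_ap_b+f_bp_a\in\Sigma.
$$
Set $\zeta=p_ap_b+Q_{P_{ab}}$. Then $D\zeta=v\varphi$. The difference $D_t\zeta-\beta(v,\varphi)$ is a quadratic form in the $v_j$ alone and is annihilated by $D$, so it vanishes. Formula (2.11) now gives the symmetries
$$
G_{ab}=f_ay_b+f_by_a-2uy_ay_b+G_{P_{ab}},\qquad 1\le a\le b\le N.\tag{2.18}
$$
Their terms quadratic in $y$ show that they are linearly independent modulo $S_{\rm loc}$.

For $N=1$ there is one more family. For a nonconstant $A=A^\dagger\in\mathcal A$, consider
$$
s_x=e^{-2\omega}vA(v)-2u^2s,\qquad s_t=e^{-2\omega}\beta(v,A(v))-2\sigma s.\tag{2.19}
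$$
This covering carries the nonlocal symmetry $e^{-\omega}A(v)-2us$. It is irreducible, since otherwise (2.19) would have a local solution $s$. That would give a local symmetry with $R+R^\dagger=2A$, contrary to the case $N=0$. For $n=3$ and $A=D^2$, the variable $s$ is equivalent to the variable $e^{-2\omega}\int e^{2\omega}u_1^2\,dx$ of [10].

Conversely, suppose that $\tau$ attains the bound, with $N\ge1$, and take $V=S_\tau$. Equality must hold in each of the three steps. By (2.16), either $m=\hat N-1$, or we are in Case B with $N=1$, $m=0$.

Suppose first that $m=\hat N-1$. By step 2, for each $f\in U_0$ we have $f\otimes f=\Theta(R)$ for some $R\in\mathcal Q$. The coefficients of $R$ are polynomial in $x$, so all products $f\,\partial_x^jf$ are polynomial in $x$. Fix $t$. If the polynomial $f^2$ had a zero of odd multiplicity $\mu$, the continuation of $f\,\partial_x^{\mu+1}f$ would have a pole there. Hence $f$ is polynomial in $x$, of bounded degree. The equation $f_t=\partial_x^nf$ makes it polynomial in $t$ as well.

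Let $f_a$ run over a basis of $U_0$. By (2.7), the potentials $p_a=\int f_av$, together with $\omega$, can be taken as the nonlocal variables of $\hat\tau$. In Case A the variables $e^{-\omega}$ and $e^{-\omega}p_a$ bring $\tau$ to the form (2.17). In Case B the field $\partial/\partial\omega$, taken in the original coordinates, commutes with $D,D_t$ and maps $v$ to $v$. So $\partial p_a/\partial\omega-p_a$ is constant, and shifting $p_a$ makes it zero. Then $y_a=e^{-\omega}p_a$ are functions on $\tau$, and we again obtain (2.17).

Finally, consider Case B with $N=1$, $m=0$, and take $G\in S_\tau\setminus S_{\rm loc}$. Theorem 1 gives $\Theta(R)=0$, so $R\in\mathcal A$. After subtracting a local symmetry, $R=A$ is self-adjoint. It is nonconstant, since otherwise we could normalize it to zero and get $G=0$. By (2.15), the function $s$ on $\tau$ satisfies (2.19). It is not local because $G$ is not, so it can serve as the nonlocal variable. Altogether, we have established

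**Theorem 2.** *For any irreducible covering $\tau$ of rank $N$ of the CDIS equation,*
$$
\dim S_\tau/S_{\rm loc}\le\frac{N(N+1)}2.
$$
*Equality holds for the coverings (2.17), with the basis (2.18), and for the coverings (2.19) of rank one. Any covering of positive rank for which equality holds is locally equivalent to one of these.*

For example, take $N=2$, $f_1=0$, $f_2=1$. Modulo $S_{\rm loc}$, all symmetries in this covering are spanned by
$$
W=uy_1^2,\qquad y_1-2uy_1y_2,\qquad y_2-uy_2^2.\tag{2.20}
$$
The first was found in [13] and the second, for $n=3$, in [7].

### Nonlocal variables and lifting of local symmetries

The space $U$ also describes the covering itself. Let $\chi\in U$, and let $\theta\in\Omega_\tau$ satisfy $\ell(\theta)=D^{-1}\circ\chi$. Injectivity of $\ell$ gives $D\theta=\chi\,dv$, and hence
$$
D(d\theta)=d\chi\wedge dv.
$$
The rule
$$
\alpha_1\wedge\alpha_2\mapsto\ell(\alpha_1)^\dagger\circ\ell(\alpha_2)-\ell(\alpha_2)^\dagger\circ\ell(\alpha_1)
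$$
defines an additive map on $\Lambda^2\Omega$. By (2.5) it annihilates the image of $D$. Applying it to $d\chi\wedge dv$, we find that $\chi'$ is self-adjoint.

For $\varphi=\chi/2$ the function (2.12) therefore satisfies $\gamma'=\chi'$. After adding an element of $\Sigma_0$ to $\varphi$, we have $\gamma=\chi$. Then (2.13) becomes
$$
\theta=d\zeta-\sum_i\bar p_i\,dp_i\quad\text{modulo the }dv_j.\tag{2.21}
$$
By (2.7), these forms $\theta$ and the $dv_j$ span $\Omega_\tau$. Consequently, we obtain

**Theorem 3.** *After an extension, the nonlocal variables of any irreducible covering of the CDIS equation are functions of the local variables, of $\omega$, and of finitely many potentials $\int fv$ and $\int v\varphi$. Here $f\in\Sigma_0$, and $\varphi$ has the form (2.10) with a self-adjoint $R\in\mathcal Q$.*

We say that a symmetry $G$ *lifts* to $\tau$ if there is a vector field $Z$ on $\tau$ that commutes with $D,D_t$ and satisfies $Zx=Zt=0$, $Zu=G$. In the covering (2.2), each $G_P\in S_{\rm loc}$ lifts by $Zv=P(v)$, $Zz=2Q_P$. The symmetry $W$ lifts to $-\partial/\partial z$, which commutes with these fields. This is the central extension found in [13].

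Suppose now that all $G_P\in S_{\rm loc}$ lift to $\tau$. In Case A the difference $Z\omega-2e^{-2\omega}Q_P$ is a first integral, hence a constant $c$. In Case B we extend $Z$ to $\hat\tau$ by requiring this difference to vanish, and put $c=0$. In either case $Zv=(P+c)(v)$.

We first show that $U_0=0$. For $f\in U_0$ the potential $p=\int fv$ is a function on $\hat\tau$, and so is $Zp$. By (2.4),
$$
(Zp)'\equiv D^{-1}\circ(cf-P(f)).
$$
Hence $U_0$ is invariant under all skew-adjoint $P\in\mathcal A$, in particular under $D$, $\Gamma D+\frac12$ and $\Gamma D\Gamma$. The relation $[D,\Gamma D]=D$ makes $D$ nilpotent on $U_0$, so $U_0\ne0$ would imply $1\in U_0$. But $(\Gamma D\Gamma)^j(1)=j!\,\Gamma^j(1)$ has degree $j$ in $x$, while $U_0$ is finite-dimensional. Thus $U_0=0$.

Next take $\chi\in U$ and $\varphi,\zeta$ as in (2.21), with $R=\chi'/2$. Since $\Omega_\tau$ is spanned by exact forms, applying $d$ to (2.21) gives
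$$
\sum_id\bar p_i\wedge dp_i=0\quad\text{in }\Lambda^2(\Omega/\Omega_\tau).
$$
By (2.7) and $U_0=0$, the forms $d\int fv$ for linearly independent $f\in\Sigma_0$ are $\mathcal K$-linearly independent modulo $\Omega_\tau$. Therefore $\sum g_i\wedge f_i=0$. As $R$ is self-adjoint, $\Theta(R)$ is antisymmetric, so $\Theta(R)=0$.

Thus $R\in\mathcal A$ and $\varphi=R(v)+g$, and by (2.21) $\zeta$ is a function on $\hat\tau$. Applying $Z$ to $D\zeta=vR(v)+gv$ and using (2.4), we get
$$
(Z\zeta)'\equiv D^{-1}\circ\Big(2\big([R,P]+2cR\big)(v)+cg-P(g)\Big).
$$
So $U'$ is a finite-dimensional subspace of $\mathcal A$ invariant under commutation with every skew-adjoint $P\in\mathcal A$.

Write a nonzero element of $U'$ as $a(D)\Gamma^q$ plus lower powers of $\Gamma$. If $q\ge1$, its commutators with $D^j$, $j$ odd, have the leading terms $\pm jq\,a(D)D^{j-1}\Gamma^{q-1}$. These are linearly independent, which is impossible. Hence $U'\subset\mathbb C[D]$. For a nonconstant polynomial $a$, the commutator $[a(D),\Gamma D\Gamma]$ has degree one in $\Gamma$. Hence $U'=\mathbb C$, and $\hat N=\dim U=1$. This yields

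**Theorem 4.** *Up to local equivalence, (2.2) is the only irreducible covering of finite positive rank to which all local symmetries of the CDIS equation lift.*

The higher CDIS equations are obtained from (2.3) with $n=5,7,\dots$ by the same substitution. Explicitly,
$$
u_t=(D+u^2)^n(u)-u\sigma,\qquad \omega_t=\sigma=e^{-2\omega}\beta(v,v).\tag{2.22}
$$
Our arguments used only (2.3) with odd $n\ge3$, so they also prove

**Theorem 5.** *Theorems 1–4 hold for each of the equations (2.22).*

In particular, the second symmetry in (2.20) exists for every odd $n\ge3$. It comes from the point symmetry $\partial_v+2p\,\partial_z+x\,\partial_p$ of (2.3) supplemented by $p_x=v$, $p_t=v_{n-1}$. This disproves Supposition 4.2 of the preprint [7], according to which the higher CDIS equations have no potential symmetries of second degree.

We close with a comment on the scope of these results. Theorems 1 and 3 also apply to unions of irreducible coverings of finite rank, such as infinite towers of potentials, because each function involves only finitely many variables. We have not considered other coverings of infinite rank, or coverings that are smooth but not analytic.
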